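\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\newtheorem{question}[thrm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Idet}{I^{\det}_{n,m,r}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\IMM}{IMM}

\title[Closure Results with Optimal Degree Dependence]{Closure Results in Determinantal Ideals with Optimal Degree Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonzero polynomial of degree $d$ in the ideal generated by the $r\times r$ minors of an $n\times m$ matrix. Over large fields of characteristic zero or greater than $d$, Dey and Guo (ITCS 2026) computed a determinant of order $\Theta(r^{1/3})$ by a depth-three $f$-oracle circuit of size $d^4\poly(n,m)$. Grochow's conjecture, in its constant-depth form, predicts that the dependence on $d$ can be removed.

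We show that the correct dependence on $d$ is linear. A depth-four $f$-oracle circuit of size $d\cdot\poly(n,m)$ computes the full $r\times r$ determinant. Conversely, over every infinite field there are polynomials $f$ for which constant-depth circuits of polynomial size need $\Omega(d)$ oracle gates. We also disprove Grochow's conjecture over every field by an explicit counterexample. Our upper bound holds in characteristic zero and in characteristic $p>d/r$, which is sharp, and it extends to Pfaffian and symmetric determinantal ideals. In depth three, we raise the order of the determinant from $\Theta(r^{1/3})$ to $\Theta(r^{1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound for a polynomial ideal has to hold for all of its nonzero elements at once. Such bounds are needed in identity testing and in algebraic proof complexity~\cite{Gro20,AF22}. One way to obtain them is through a \emph{closure result}, which uses an arbitrary nonzero element $f$ of the ideal to compute a fixed hard polynomial. Ideally, that polynomial is a generator of the ideal, and $f$ is used only as an oracle.

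\subsubsection*{Principal ideals.}
For an ideal with one generator, this is the problem of computing a factor from a multiple. Kaltofen~\cite{Kal87,Kal89} solved it for general circuits, and Bhattacharjee et al.~\cite{BKRRSS25} solved it for formulas and constant-depth circuits. Both results hold in zero or large characteristic, at a cost polynomial in $\deg(f)$. B\"urgisser~\cite{Bur04} removed the dependence on $\deg(f)$ for approximate computation. His Factor Conjecture~\cite{Bur00} asks for the same in the exact setting.

\subsubsection*{Determinantal ideals.}
Let $X$ be an $n\times m$ matrix of variables over a field $\F$, and let $\Idet\subseteq\F[X]$ be generated by its $r\times r$ minors. We write $\det_t$ for the determinant of a $t\times t$ matrix of variables. We state Grochow's conjecture with the depth restriction used by Dey and Guo. Without some restriction it holds trivially, because $\det_t$ has small circuits.

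\begin{conj}[{\cite[Conjecture 6.3]{Gro20}, as formulated in \cite{DG26}}]\label{conj}
For every nonzero $f\in I^{\det}_{n,n,n/2}$, some constant-depth $f$-oracle circuit of size $\poly(n)$ computes $\det_t$ with $t=n^{\Theta(1)}$.
\end{conj}

Andrews and Forbes~\cite{AF22} proved the approximate version in characteristic zero, in depth three and with $t=\Theta(r^{1/3})$. Dey and Guo made the computation exact by allowing the size to grow with the degree.

\begin{thrm}[\cite{DG26}]\label{thrm:DG}
Let $f\in\Idet$ be nonzero of degree $d$. Suppose that $\chr\F$ is zero or greater than $d$, and that $|\F|\ge c_0d^3(n^3+m^3)$ for a large constant $c_0$. Then $\det_t$, for $t=\Theta(r^{1/3})$, has a depth-three $f$-oracle circuit of size $O(nmd^4r^{5/3}(n^3+m^3))$.
\end{thrm}

They ask whether the dependence on $d$ can be made subpolynomial, whether Conjecture~\ref{conj} has counterexamples, and what happens in small characteristic and for symmetric matrices. In addition, the determinant in Theorem~\ref{thrm:DG} is much smaller than the generators of the ideal.

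\begin{question}\label{question}
Can the generators of $\Idet$ be computed in constant depth from every nonzero $f\in\Idet$? How must the size and the characteristic depend on $\deg(f)$?
\end{question}

\subsection{Main Results}

We answer Question~\ref{question} with upper and lower bounds that match in their dependence on the degree.

\begin{thrm}\label{thrm:four}
Let $f\in\Idet$ be nonzero of degree $d$. Suppose that $\chr\F$ is zero or greater than $d/r$, and that $|\F|>6r^3d$. Then $\det_r$ has a depth-four $f$-oracle circuit of size $O(nmr^6d)$ with $O(r^4d)$ oracle gates.

The same holds, with $m=n$, in the following two settings.
\begin{enumerate}
\item $X$ is alternating, $f$ lies in the ideal of its principal Pfaffians of order $2r$, and the circuit computes the Pfaffian of order $2r$.
\item $X$ is symmetric, $\chr\F\ne2$, $f$ lies in the ideal of its $r\times r$ minors, and the circuit computes the symmetric determinant of order $r$.
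\end{enumerate}
\end{thrm}

Within the depth-three model of Theorem~\ref{thrm:DG}, we obtain a larger determinant under weaker assumptions on the field.

\begin{thrm}\label{thrm:three}
Let $r\ge16$, and let $f\in\Idet$ be nonzero of degree $d$. Suppose that $\chr\F$ is zero or at least $2d/r$, and that $|\F|>d$. Then $\det_t$, for $t=\lfloor\sqrt r/4\rfloor$, has a depth-three $f$-oracle circuit of size $\poly(n,m,d)$.
\end{thrm}

The linear dependence on $d$ in Theorem~\ref{thrm:four} cannot be improved, even if we allow any constant depth and a much smaller determinant.

\begin{thrm}\label{thrm:lower}
Let $\F$ be infinite. For all $r\le\min(n,m)$ and $d\ge2r$, there is a polynomial $f\in\Idet$ of degree $d$ with the following property. Let $\Delta,c\ge2$ be integers, and suppose that $r$ is large enough in terms of $\Delta$, $c$ and $\F$. Then every $f$-oracle circuit of depth at most $\Delta$ and size at most $r^c$ that computes $\det_t$ for some $t\ge r^{1/c}$ has more than $(1-1/c)(d-r)$ oracle gates.
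\end{thrm}

Over infinite fields, Conjecture~\ref{conj} therefore fails at \emph{every} superpolynomial degree $d=d(n)$. We also have explicit counterexamples over all fields.

\begin{thrm}\label{thrm:explicit}
Let $P$ be an $r\times r$ minor of $X$. Put $f=P^N$, where $N=2^{2^r}$ if $\chr\F=0$ and $N=p$ if $\chr\F=p>0$. Then constant-depth $f$-oracle circuits of size $\poly(r)$ cannot compute $\det_t$ for $t=r^{\Omega(1)}$. In particular, Conjecture~\ref{conj} is false over every field.
\end{thrm}

Since $P^p$ has degree $pr$, the condition $p>d/r$ in Theorem~\ref{thrm:four} cannot be relaxed to $p\ge d/r$. Our lower bounds concern oracle access. They do not contradict the Factor Conjecture, where a circuit for $f$ is available.

\subsection{Proof Overview}

For Theorem~\ref{thrm:four}, we restrict $f$ to a space of matrices on which it equals $\det^a\cdot h$. At this point the factoring technique of~\cite{BKRRSS25} could be used to get some constant depth and size polynomial in $d$. We instead cancel $h$ directly. Scaling the last row and column towards zero changes the determinant only by a known factor, while $h$ ceases to depend on that row and column. Two queries therefore give the $a$-th power of a ratio of consecutive leading minors, and these ratios telescope. The division and the root are removed by truncated power series, following Strassen~\cite{Str73} and Kaltofen~\cite{Kal87}.

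For Theorem~\ref{thrm:three}, we start from the product of leading minors that Dey and Guo extract from $f$. The exponent $1/3$ in~\cite{AF22,DG26} comes from substituting the branching program of~\cite{MV97} into this product, which makes the smaller minors equal to $1$. We let these minors vary with $O(t^2)$ parameters, and we tune the parameters so that the product agrees with $\det(I-wY)$ modulo $w^{t+1}$.

For Theorem~\ref{thrm:lower}, we multiply a minor by a generic polynomial. Spiizer~\cite[Appendix F]{Spi26} showed that a single circuit extracting homogeneous components from every degree-$d$ oracle needs $d+1$ queries. Our difficulty is that the circuit, including its constants, may depend on $f$. We treat queries of large and small dimension differently. The answer to a query of large dimension is transcendental over the earlier answers, so it can be replaced by a constant. This is proved by counting transcendence degrees, in the spirit of the theory of generic polynomials~\cite{Koi05}. The answer to a query of small dimension is a power series in a bounded number of its inputs, as in~\cite{KS17}. Removing both kinds, one layer at a time, leaves an ordinary constant-depth circuit. Theorem~\ref{thrm:explicit} also removes the oracle, using Wronskians in characteristic zero and the Frobenius map in positive characteristic.

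\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $A\oplus B$ denotes a block diagonal matrix. Our circuit conventions are those of~\cite{DG26}. Gates have unbounded fan-in, wires carry scalars for free, and size counts gates and wires. Parallel wires are allowed. An \emph{$f$-oracle circuit} may also contain gates that apply $f$ to their inputs. A \emph{$\Sigma f\Sigma$ circuit} is a linear combination of values of $f$ at affine functions of the variables. It has depth three.

\subsection{Interpolation}

If $G\in\F[Y][w]$ has degree at most $M$ in $w$, then each $\coeff_{w^i}(G)$ is a linear combination of the values $G(Y,\alpha)$ at any $M+1$ distinct points $\alpha\in\F$. We use this throughout. It also lets us pass to a smaller field.

\begin{lem}\label{lem:descent}
Let $\F$ be finite, and let $f,g$ be polynomials over $\F$ with $1\le\deg f=d<|\F|$. For each $M\ge1$ there is an extension $\F'$ of size at least $M$ with the following property. If $g$ has a $\Sigma f\Sigma$ circuit over $\F'$ with $q$ oracle gates, then it has one over $\F$ with at most $Mq$ oracle gates.
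\end{lem}

\begin{proof}
Consider a quadratic extension $\F(\alpha)$. A query has the form $L_0+\alpha L_1$, where $L_0,L_1$ are affine over $\F$. By interpolation, $f(L_0+\alpha L_1)$ is an $\F(\alpha)$-linear combination of $d+1$ polynomials $f(L_0+xL_1)$ with $x\in\F$. Substitute these expressions, and apply an $\F$-linear projection $\F(\alpha)\to\F$ to the coefficients. This gives a circuit over $\F$ with $d+1$ times as many oracle gates.

Now take a tower of $j$ quadratic extensions, where $j\ge0$ is least with $(d+1)^{2^j}\ge M$. The total cost is a factor $(d+1)^j\le M$.
\end{proof}

\subsection{Constant-Depth Lower Bounds}

Let $\IMM_{W,k}$ be the $(1,1)$ entry of a product of $k$ matrices of distinct variables, each of order $W$.

\begin{thrm}[\cite{LST25,For24}]\label{thrm:LST}
Fix any field and any constant $\Delta$. For $k=\lfloor\sqrt{\log W}\rfloor$, depth-$\Delta$ circuits for $\IMM_{W,k}$ have size $W^{\omega(1)}$.
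\end{thrm}

For large $t$ and $W=\lfloor\sqrt t\rfloor$, this polynomial is obtained from $\det_t$ by an affine substitution~\cite{Val79}. Hence constant-depth circuits for $\det_t$ have size $t^{\omega(1)}$.

\subsection{Algebraic Dependence}

\begin{lem}\label{lem:relation}
Let $K$ be algebraically closed. Let $u$ be a finite tuple in $K[Y]$ of transcendence degree $e$ over $K$, and let $z\in K[u]$. Suppose that $z$ and the entries of $u$ have degree at most $B\ge1$. Then there are a subtuple $u'$ of length $e$ and a polynomial $R$ over $K$ of degree at most $B^e$ such that
\[
R(u',z)=0\qquad\text{and}\qquad(\partial_zR)(u',z)\ne0.
\]
\end{lem}

\begin{proof}
Since $K$ is perfect, the generating tuple $u$ contains a separating transcendence basis $u'$ of $K(u)$ over $K$~\cite[Chapter VIII, \S4]{Lan02}. The relations among $(u',z)$ form a principal prime ideal $(R)$, and separability gives $(\partial_zR)(u',z)\ne0$. Algebraically dependent polynomials of degree at most $B$ and transcendence degree $e$ satisfy a nonzero relation of degree at most $B^e$~\cite[Corollary 5]{BMS13}. The polynomial $R$ divides this relation.
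\end{proof}

\section{Computing the Generators in Depth Four}

We treat general, symmetric and alternating matrices together. Fix one of these three types. A matrix of \emph{size} $k$ has order $k$ in the first two cases and order $2k$ in the third. In the first two cases, $\Phi$ is the determinant and $E_k$ is the identity matrix. In the third, $\Phi$ is the Pfaffian and $E_k$ is the direct sum of $k$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $I_r$ be the corresponding ideal from Theorem~\ref{thrm:four}. In the general case, every pair of matrices $(U,V)$ of suitable dimensions is \emph{admissible}. In the other cases, admissibility means $V=U^{\top}$.

We use the following standard facts over $\overline\F$.
\begin{itemize}
\item On matrices of size $k$, the polynomial $\Phi$ is irreducible and homogeneous of degree $k$. It is multiplicative on direct sums, and $\Phi(E_k)=1$.
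\item For square admissible $U,V$, we have $\Phi(UZV)=\chi\Phi(Z)$. Here $\chi=\det U\det V$ for determinants, and $\chi=\det U$ for Pfaffians.
\item The common zeros of $I_{k+1}$ are the matrices $UE_kV$ with $(U,V)$ admissible.
\end{itemize}

\subsection{Restricting to a Multiple of the Determinant}

\begin{lem}\label{lem:normal}
Let $f\in I_r$ be nonzero of degree $d$, and let $|\F|>2d$. After multiplying $f$ by a nonzero scalar, there is an integer $1\le a\le d/r$ with the following property. For each $j\in[r]$, there are an affine map $\iota_j$ and a polynomial $h_j$, both defined over $\F$ on matrices of size $j$, such that
\[
f(\iota_j(Z))=\Phi(Z)^a\,h_j(Z)\qquad\text{and}\qquad h_j(E_{j-1}\oplus0)=1.
\]
\end{lem}

\begin{proof}
Let $k$ be least such that $f(UE_kV)$ is a nonzero polynomial in the entries of an admissible pair. Then $k\ge r$. This polynomial has degree at most $2d$, so we can fix $U,V$ over $\F$ at which it is nonzero.

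The polynomial $f(UZV)$, with $Z$ of size $k$, is nonzero. By minimality of $k$, it vanishes at all zeros of $\Phi$ over $\overline\F$. Hence
\[
f(UZV)=\Phi(Z)^ah(Z),\qquad \Phi\nmid h,\qquad 1\le a\le d/k\le d/r.
\]
Since $h$ does not vanish at all zeros of $\Phi$, the expression $h(U'(E_{k-1}\oplus0)V')\det U'\det V'$ is a nonzero polynomial in a square admissible pair $(U',V')$. Its individual degrees are at most $2d$. Fix $U',V'$ over $\F$ at which it is nonzero, and put
\[
\iota_j(Z)=UU'(E_{k-j}\oplus Z)V'V,\qquad h_j(Z)=\chi^a\,h\bigl(U'(E_{k-j}\oplus Z)V'\bigr),
\]
where $\chi$ is the scalar associated with $(U',V')$. The value $h_j(E_{j-1}\oplus0)$ is nonzero and independent of $j$. Divide $f$ and all $h_j$ by it.
\end{proof}

\subsection{Canceling the Cofactor}

Let $Z$ be a matrix of size $j\le r$ of the form $E_j+wL$, where the entries of $L$ are affine in the variables $Y$. Let $Z^-$ be its leading block of size $j-1$. Let $T$ be the diagonal matrix with entries $1$ on this block and $w^{r+1}$ elsewhere. In all three cases $\Phi(TZT)=w^{2(r+1)}\Phi(Z)$. Define
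\[
\langle Z\rangle=w^{-2a(r+1)}f\bigl(\iota_j(TZT)\bigr)=\Phi(Z)^a\,h_j(TZT).
\]
This is a polynomial of degree at most $(2r+3)d$ in $w$. At each nonzero value of $w$, it is a scalar multiple of one oracle gate with affine inputs. Since $TZT\equiv Z^-\oplus0\pmod{w^{r+1}}$, we have
\begin{equation}\label{eq:query}
\langle Z\rangle\equiv\Phi(Z)^a\,h_j(Z^-\oplus0)\pmod{w^{r+1}},\qquad h_j(Z^-\oplus0)\equiv1\pmod w.
\end{equation}
Thus $Z$ and $Z^-\oplus E_1$ have the same cofactor to this precision.

\begin{proof}[Proof of Theorem~\ref{thrm:four}]
Let $Y$ be a matrix of variables of size $r$ and of the chosen type. Let $Z_j$ be the leading block of size $j$ in $E_r+wY$, with $\Phi(Z_0)=1$. Put
\[
A=\prod_{j=1}^r\langle Z_j\rangle,\qquad B=\prod_{j=1}^r\langle Z_{j-1}\oplus E_1\rangle.
\]
By \eqref{eq:query}, we have $A\equiv B\equiv1\pmod w$ and
\[
A\equiv\Phi(E_r+wY)^a\,B\pmod{w^{r+1}}.
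\]
The integer $a$ is nonzero in $\F$ because $1\le a\le d/r$. So $x/y$ has an $a$-th root with constant term $1$ in $\F[[x-1,y-1]]$. Let $\Gamma(x,y)$ be its Taylor polynomial of total degree $r$. Modulo $w^{r+1}$, both $\Gamma(A,B)$ and $\Phi(E_r+wY)$ are $a$-th roots of $A/B$ that are congruent to $1$ modulo $w$. Such a root is unique, again because $a\ne0$ in $\F$. Therefore
\[
\Phi(Y)=\coeff_{w^r}\bigl(\Gamma(A,B)\bigr).
\]

The degree of $\Gamma(A,B)$ in $w$ is at most $r^2(2r+3)d\le5r^3d$. Interpolate at $5r^3d+1$ nonzero elements of $\F$, and expand $\Gamma$ into monomials. Each interpolation point needs $2r$ oracle gates, and each of these has at most $nm$ affine inputs in $O(r^2)$ variables. Each point also needs $O(r^2)$ product gates of fan-in at most $r^2$, one for each monomial of $\Gamma$. A single addition gate combines all the products. The depth is four, there are $O(r^4d)$ oracle gates, and the size is $O(r^3d(nmr^3+r^4))=O(nmr^6d)$.
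\end{proof}

\begin{remark}
The same queries give the conclusion of Theorem~\ref{thrm:DG} in depth three with size linear in $d$. Let $g$ have a layered branching program with at most $r$ vertices and $\ell\ge1$ layers of edges. As in~\cite{Val79}, merge the source with the sink. List this vertex last, and let $L$ be the weighted adjacency matrix. Every cycle passes through the last vertex, so $Z=I-wL$ satisfies $\det Z^-=1$ and $\det Z=1-w^\ell g$. By \eqref{eq:query},
\[
\coeff_{w^\ell}\bigl(\langle Z\rangle-\langle Z^-\oplus1\rangle\bigr)=-ag.
\]
Under the hypotheses of Theorem~\ref{thrm:four}, every nonzero $f\in\Idet$ thus gives a $\Sigma f\Sigma$ circuit for $g$ with $O(rd)$ oracle gates.
\end{remark}

\section{Computing a Larger Determinant in Depth Three}

Let $\Delta_i(X)$ be the leading $i\times i$ minor of $X$, with $\Delta_0=1$. We use the following result of Dey and Guo.

\begin{thrm}[{\cite[Section 3.1]{DG26}}]\label{thrm:extract}
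Let $f\in\Idet$ be nonzero of degree $d$, and let $|\F|$ be at least a suitable polynomial in $n,m,d$. There is a partition $\sigma_1\ge\sigma_2\ge\cdots$, with $\sigma_1\ge r$ and $\sum_j\sigma_j\le d$, such that $F=\prod_j\Delta_{\sigma_j}$ has a $\Sigma f\Sigma$ circuit of size $\poly(n,m,d)$.
\end{thrm}

By Lemma~\ref{lem:descent}, we may assume in proving Theorem~\ref{thrm:three} that $|\F|$ exceeds any fixed polynomial in $n,m,d$. It then suffices to find a polynomial-size $\Sigma F\Sigma$ circuit for $\det_t$, since adjacent layers of additions can be merged.

Define the \emph{weights} $\omega_i=|\{j:\sigma_j\ge i\}|$. They are nonincreasing, and
\begin{equation}\label{eq:pivots}
F=\prod_{i=1}^{\sigma_1}(\Delta_i/\Delta_{i-1})^{\omega_i}.
\end{equation}
We only use the positions $r/2<i\le r$, of which there are at least $8t^2$. At these positions $1\le\omega_i\le d/i<2d/r$. A \emph{run} is a maximal interval of these positions on which the weight is constant. If $J$ is an interval inside a run, we write $\omega(J)$ for its weight. Throughout this section, $Y$ is a $t\times t$ matrix of variables.

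\subsection{Prescribing the Leading Minors}

\begin{defn}[Chain]
A \emph{chain} consists of disjoint intervals $J_1<\dots<J_k$, each inside a run, and diagonal $t\times t$ matrices $\Theta_0=0,\Theta_1,\dots,\Theta_k$. We require that $\Theta_e-\Theta_{e-1}$ have at most $|J_e|$ nonzero entries. With the convention $\omega(J_{k+1})=0$, the \emph{value} of the chain is
\[
\prod_{e=1}^k\det(I-w\Theta_eY)^{\omega(J_e)-\omega(J_{e+1})}.
\]
\end{defn}

\begin{lem}\label{lem:chain}
Given chains whose intervals are pairwise disjoint, there is an $n\times m$ matrix $Z=I-wL$ such that $F(Z)$ is the product of their values. Here $I$ has ones on the main diagonal and zeros elsewhere. The entries of $L$ are bilinear in $Y$ and in the entries of the matrices $\Theta_e$.
\end{lem}

\begin{proof}
Consider one chain. For each nonzero diagonal entry $\delta_{e,i}$ of $\Theta_e-\Theta_{e-1}$, label a separate position of $J_e$ by $(e,i)$. Put $L_{(e,i),(e',i')}=\delta_{e,i}\,y_{i,i'}$. Do this for every chain, and let all other entries of $L$ be zero.

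The principal submatrix of $L$ on the labeled positions in $J_1\cup\dots\cup J_e$ factors as $UYV$. The row $(e',i)$ of $U$ is $\delta_{e',i}$ times the $i$-th unit vector, and the column $(e',i)$ of $V$ is the $i$-th unit vector. Thus $VU=\Theta_e$, and Sylvester's identity gives $\det(I-wUYV)=\det(I-w\Theta_eY)$.

No entry of $L$ joins different chains, so the leading minors of $Z$ factor over the chains. It follows that
\[
\prod_{i\in J_e}\frac{\Delta_i(Z)}{\Delta_{i-1}(Z)}=\frac{\det(I-w\Theta_eY)}{\det(I-w\Theta_{e-1}Y)},
\]
and that $\Delta_i(Z)/\Delta_{i-1}(Z)=1$ at unlabeled positions. All denominators are congruent to $1$ modulo $w$. Now apply \eqref{eq:pivots}.
\end{proof}

Suppose that $[t]$ is partitioned into consecutive intervals $S_1,\dots,S_G$. Let $\Pi_g$ be the diagonal projection onto $S_g$. Writing $S=S_g$ and $S'=S_1\cup\dots\cup S_{g-1}$, put
\[
M_g=wY_{S,S}+w^2Y_{S,S'}(I-wY_{S',S'})^{-1}Y_{S',S}.
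\]
Its entries lie in $w\F[Y][[w]]$. Taking Schur complements successively gives, for any scalar $\theta$,
\begin{equation}\label{eq:schur}
\det\bigl(I-w(\Pi_1+\dots+\Pi_{g-1}+\theta\Pi_g)Y\bigr)=\det(I-\theta M_g)\prod_{g'<g}\det(I-M_{g'}).
\end{equation}
In particular, $\det(I-wY)=\prod_g\det(I-M_g)$.

The next lemma supplies $t$ free parameters for each factor, whatever the weights are.

\begin{lem}\label{lem:allocate}
There are a partition $S_1,\dots,S_G$ as above, integers $b_g\ge0$ and $0<a_{g,e}<2d/r$, and a matrix $Z(\theta)=I-wL$ in new variables $\theta_{g,e}$ $(g\in[G],\ e\in[t])$ such that
\[
F(Z(\theta))=\prod_{g=1}^G\det Q_g(M_g),\qquad\text{where}\quad Q_g(x)=(1-x)^{b_g}\prod_{e=1}^t(1-\theta_{g,e}x)^{a_{g,e}}.
\]
The entries of $L$ are linear in $Y$ and affine in $\theta$.
\end{lem}

\begin{proof}
Call a run \emph{long} if its length is at least $t$, and \emph{short} otherwise.

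Suppose first that the long runs have total length at least $2t^2$. Since $\lfloor\lambda/t\rfloor\ge\lambda/(2t)$ for $\lambda\ge t$, they contain $t$ disjoint intervals of length $t$. Make the $e$-th interval a chain by itself, with $\Theta_1=\theta_{1,e}I$. Lemma~\ref{lem:chain} gives the claim with $G=1$, $M_1=wY$ and $b_1=0$.

Otherwise, the short runs have total length at least $6t^2$. Sort them by nonincreasing length, and divide this list into groups of $2t$ runs. The last group may be incomplete. The first group has total length at most $2t^2$. Each later group has total length at most $2t$ times the minimum length in the preceding group. Hence the minimum lengths of the complete groups sum to at least $(6t^2-2t^2)/(2t)\ge t$.

Renumber the complete groups so that their minimum lengths satisfy $\mu_1\le\mu_2\le\cdots$. Partition $[t]$ into consecutive nonempty intervals $S_1,\dots,S_G$ with $|S_g|\le\mu_g$. Note that $G\le t$. For each $g\in[G]$, choose $g-1+t$ runs from group $g$ and order them by position. Assign to them the matrices
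\begin{align*}
\Theta_e&=\Pi_1+\dots+\Pi_e&&(1\le e<g),\\
\Theta_{g-1+e}&=\Pi_1+\dots+\Pi_{g-1}+\theta_{g,e}\Pi_g&&(1\le e\le t).
\end{align*}
Each successive difference is supported on some $S_{g'}$ with $g'\le g$, and $|S_{g'}|\le\mu_{g'}\le\mu_g$. So this is a chain. Distinct runs have distinct weights, and hence all exponents in its value lie strictly between $0$ and $2d/r$. Apply Lemma~\ref{lem:chain} to the $G$ chains, expand by \eqref{eq:schur}, and collect the powers of $\det(I-M_g)$.
\end{proof}

\subsection{Choosing the Parameters}

We would like to have $Q_g(x)\equiv1-x\pmod{x^{t+1}}$. Solving these equations could require a field extension of very large degree. We avoid this by solving them formally along a line and then extrapolating.

\begin{proof}[Proof of Theorem~\ref{thrm:three}]
Fix distinct $\alpha_1,\dots,\alpha_t\in\F$, and let $Q_g^0$ be the value of $Q_g$ at $\theta_{g,e}=\alpha_e$. At this point,
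\[
\frac{\partial Q_g}{\partial\theta_{g,e}}=-a_{g,e}\,Q_g^0(x)\,(x+\alpha_ex^2+\alpha_e^2x^3+\cdots).
\]
The integers $a_{g,e}$ are nonzero in $\F$, and $Q_g^0(0)=1$. So the map from $(\theta_{g,e})_{e\in[t]}$ to the coefficients of $x,\dots,x^t$ in $Q_g$ has an invertible Jacobian: it is a product of a unitriangular matrix, a Vandermonde matrix and an invertible diagonal matrix. By the formal inverse function theorem, there are series $\theta_{g,e}(z)\in\alpha_e+z\F[[z]]$ for which
\[
Q_g(x)\equiv R_g(x,z):=Q_g^0(x)+z\bigl(1-x-Q_g^0(x)\bigr)\pmod{x^{t+1}}.
\]
Since $w$ divides $M_g$, Lemma~\ref{lem:allocate} gives
\[
\psi(z):=\coeff_{w^t}F\bigl(Z(\theta(z))\bigr)=\coeff_{w^t}\prod_g\det R_g(M_g,z).
\]
The coefficient of $z$ in $R_g$ is divisible by $x$. Thus every factor of $z$ on the right comes with a factor of $w$, and $\psi$ is a polynomial of degree at most $t$ in $z$. Also $R_g(x,1)=1-x$, so
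\[
\psi(1)=\coeff_{w^t}\det(I-wY)=(-1)^t\det Y.
\]
Let $\tilde\theta(z)$ be the truncation of $\theta(z)$ to degree $t$. This truncation does not change the coefficients of $z^0,\dots,z^t$, and therefore
\[
(-1)^t\det Y=\sum_{j=0}^t\coeff_{w^tz^j}F\bigl(Z(\tilde\theta(z))\bigr).
\]
The polynomial $F(Z(\tilde\theta(z)))$ has degree at most $d$ in $w$ and at most $dt$ in $z$. Interpolating in both variables gives a $\Sigma F\Sigma$ circuit with $(d+1)(dt+1)$ oracle gates, as required.
\end{proof}

\section{Lower Bounds}

Fix an $r\times r$ minor $P$ of $X$ and an integer $D\ge r$. Let $K$ be the algebraic closure of $\F(\xi_1,\xi_2,\dots)$, where the $\xi_i$ are indeterminates. Let $h\in K[X]$ be the \emph{generic} polynomial of degree $D$, in which the monomials of degree at most $D$ have distinct $\xi_i$ as coefficients. We first study the oracle $Ph$ over $K$, and then specialize $h$ to $\F$.

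\subsection{Queries of Large Dimension}

\begin{lem}\label{lem:fresh}
Let $\F\subseteq E\subseteq K$ be a field with $\trdeg(E/\F)\le\tau$, where $\tau$ is an integer. Let $q\le D$, let $u_1,\dots,u_q$ be distinct $n\times m$ matrices over $K[Y]$, and put $z_j=P(u_j)h(u_j)$. Suppose that, for each $j$, we have $P(u_j)\ne0$ and the entries of $u_j$ lie in $E[Y,z_1,\dots,z_{j-1}]$. If $u_q$ has $e$ entries that are algebraically independent over $K$, and
\[
\binom{D-q+1+e}{e}>q\tau,
\]
then $z_q$ is transcendental over $E(Y,z_1,\dots,z_{q-1})$.
\end{lem}

\begin{proof}
Take disjoint copies $Y^0,\dots,Y^\tau$ of the variables, and put $E'=E(Y^0,\dots,Y^\tau)$. List the points $p_{a,j}=u_j(Y^a)$ in lexicographic order of $(a,j)$. Call $h(p_{a,j})$ the \emph{answer} at $p_{a,j}$. By induction, the coordinates of each point lie in the field generated over $E'$ by the earlier answers.

Each point defines an evaluation functional on the polynomials of degree at most $D$. Call a point \emph{new} if its functional is not a linear combination of the earlier ones over $K(Y^0,\dots,Y^\tau)$. Let $\rho$ be the number of new points, and let $A$ be the field generated over $E'$ by all the answers. We bound $\trdeg(A/E')$ from both sides.

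Let $\nu$ be the number of coefficients of $h$. They have transcendence degree at least $\nu-\tau$ over $E$, and hence over $E'$. They also satisfy $\rho$ independent affine equations over $A$, so their transcendence degree over $A$ is at most $\nu-\rho$. Therefore
\begin{equation}\label{eq:trdeg}
\trdeg(A/E')\ge\rho-\tau.
\end{equation}

Next, we show that every $p_{a,q}$ is new. There are at most $q\tau$ points $p_{b,j}$ with $b<a$. By the assumed inequality, some nonzero polynomial $\eta$ over $K(Y^0,\dots,Y^{a-1})$, of degree at most $D-q+1$ in the $e$ distinguished coordinates, vanishes at all of them. These $e$ coordinates of $p_{a,q}$ are algebraically independent over that field, so $\eta(p_{a,q})\ne0$. For each $j<q$, multiply $\eta$ by an affine form that vanishes at $p_{a,j}$ but not at $p_{a,q}$. The product has degree at most $D$. It vanishes at all earlier points and not at $p_{a,q}$, which is therefore new.

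If a point is not new, the coefficients of its linear dependence can be taken in the field generated by its coordinates and those of the earlier points. Its answer then lies in the field generated over $E'$ by the earlier answers. So only new points can increase the transcendence degree. If $z_q$ were algebraic over $E(Y,z_1,\dots,z_{q-1})$, then so would be $h(u_q)=z_q/P(u_q)$. In that case, none of the $\tau+1$ new points $p_{a,q}$ would increase the transcendence degree either. This gives $\trdeg(A/E')\le\rho-\tau-1$, contradicting \eqref{eq:trdeg}.
\end{proof}

\subsection{Removing the Oracle Gates}

\begin{prop}\label{prop:remove}
For all integers $\Delta,c\ge2$, there is an integer $b=b(\Delta,c)\ge\Delta+c$ such that the following holds whenever $D\ge b$. Let $g\in\F[Y]$ have a $Ph$-oracle circuit over $K$ of depth at most $\Delta$ and size $s$, where $\deg g\le s\le D^c$. Suppose that the circuit has $q\le(1-1/c)D$ oracle gates. Then $g$ has an ordinary circuit over $K$ of depth at most $2\Delta+2$ and size at most $s^b$.
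\end{prop}

\begin{proof}
The \emph{level} of a gate is the length of a longest path from an input to it in the given circuit. Replace by $0$ each oracle gate whose input $u$ satisfies $P(u)=0$. Merge oracle gates that have the same input matrix, keeping one of least level. Wires still go from lower to higher levels. Every gate computes a polynomial of degree at most $B=D^{c\Delta}$.

\smallskip\noindent\emph{Implicit gates.}
For an oracle gate with input $u$ and output $z$, call $\trdeg(K(u)/K)$ its \emph{dimension}. Choose $u'$ and $R$ for this gate by Lemma~\ref{lem:relation}. Fix a point $y^0$ over $K$ at which $(\partial_zR)(u',z)$ is nonzero for all oracle gates. From now on, gate values are regarded as elements of $K[[Y-y^0]]$.

By the implicit function theorem, there is a unique power series $\phi(x)$ centered at $u'(y^0)$ with constant term $z(y^0)$ and $R(x,\phi(x))=0$. Moreover, $z=\phi(u')$. So the oracle gate can be replaced by an \emph{implicit gate}, which applies $\phi$ to the inputs $u'$. This gate remains defined if its inputs are changed to any series $v$ with the same constant terms. The polynomial $R(v,\cdot)$ is then nonzero, since its derivative at $\phi(v)$ has a nonzero constant term. Hence the output is algebraic over the field generated by $v$ and the coefficients of $R$.

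\smallskip\noindent\emph{The elimination.}
Define constants $e_{\Delta+1}=1$ and $e_\ell=c\Delta e_{\ell+1}^2+4$. We may assume that $D>c^{e_1}e_1!$. Process the levels in the order $\ell=\Delta,\dots,1$. At level $\ell$, first replace the oracle gates of dimension at least $e_\ell$ by their constant terms, one at a time. Then replace the other oracle gates of this level by implicit gates. No step changes the constant term of any gate, or the input of a remaining oracle gate. We must show that a replacement by a constant preserves the output $g$.

Consider one such step at level $\ell$. Let $E$ be generated over $\F$ by the scalars and constant inputs of the current circuit, together with the coefficients of the relations $R$ of its implicit gates. There are at most $s$ scalars and constant inputs. Each implicit gate has fewer than $e_{\ell+1}$ inputs, so its relation has at most $B^{e_{\ell+1}^2}$ coefficients. Thus
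\[
\trdeg(E/\F)\le s+qB^{e_{\ell+1}^2}\le\tau:=D^{e_\ell-2}.
\]
Let $z_1,\dots,z_k$ be the outputs of the remaining oracle gates, ordered by level, with the gate to be replaced listed last. Only additions, products and earlier oracle gates occur below these gates. Also,
\[
\binom{D-k+1+e_\ell}{e_\ell}\ge\frac{(D/c)^{e_\ell}}{e_\ell!}>D^{e_\ell-1}\ge k\tau.
\]
By Lemma~\ref{lem:fresh}, $z_k$ is transcendental over $E_0=E(Y,z_1,\dots,z_{k-1})$.

Replace the output of this gate by $z_k(y^0)+T$, where $T$ is a new variable, and evaluate the circuit in $K[[Y-y^0,T]]$. Let $\mathcal A'$ be the $E$-algebra generated by $Y$ and all the resulting gate values. Let $\mathcal A$ be the corresponding algebra before the replacement. The substitution $T\mapsto z_k-z_k(y^0)$ commutes with all gates, so it gives a surjection $\mathcal A'\to\mathcal A$.

Every generator of $\mathcal A'$ is algebraic over $E_0(z_k(y^0)+T)$. On the other hand, $\mathcal A$ contains $Y,z_1,\dots,z_k$. Consequently,
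\[
\trdeg_E\mathcal A'\le\trdeg(E_0/E)+1\le\trdeg_E\mathcal A.
\]
Both algebras are finitely generated domains. A nonzero kernel would lower the transcendence degree, so the surjection is injective. The difference between the new output and $g$ lies in its kernel, and is therefore zero. Setting $T=0$ shows that the replacement by a constant preserves the output.

\smallskip\noindent\emph{Returning to polynomials.}
We now have a circuit for $g$ with no oracle gates, whose implicit gates have fewer than $e_1$ inputs. Replace each series $\phi$ by its Taylor polynomial of degree $s$, written as a sum of at most $(s+1)^{e_1}$ monomials. The result is an ordinary circuit of depth at most $2\Delta$ and size $s^{O(e_1)}$. Its output $\tilde g$ has degree at most $s^\Delta$, and agrees with $g$ through degree $s$ in $Y-y^0$. Since $\deg g\le s$,
\[
g(Y)=\sum_{j=0}^s\coeff_{w^j}\,\tilde g\bigl(y^0+w(Y-y^0)\bigr).
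\]
Interpolation adds two layers and multiplies the size by $O(s^\Delta)$. It remains to take $b$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:lower}]
Put $D=d-r$. Let $S_\Delta(t)$ be the least size of an ordinary circuit over $K$ of depth at most $2\Delta+2$ for $\det_t$. A \emph{skeleton} is an oracle circuit whose scalars and constant inputs are left unspecified. Consider a skeleton of size $s$ in the variables of $\det_t$, where $t\le s$. Call it \emph{forbidden} if there are $\Delta,c\ge2$ with $b(\Delta,c)\le D$ such that its depth is at most $\Delta$, it has at most $(1-1/c)D$ oracle gates, and
\[
s\le D^c,\qquad s^{b(\Delta,c)}<S_\Delta(t).
\]
Since $b(\Delta,c)\ge\Delta+c$, there are finitely many forbidden skeletons.

For each of them, the condition that it compute $\det_t$ is a system of polynomial equations over $\F$ in its constants and the coefficients of $h$. By Proposition~\ref{prop:remove}, no choice of constants in $K$ solves this system when $h$ is generic. Apply the Nullstellensatz and clear denominators. We find that the ideal of the system contains a nonzero polynomial in the coefficients of $h$ alone. As $\F$ is infinite, there is $h_0\in\F[X]$ of degree $D$ at which none of these finitely many polynomials vanishes. Put $f=Ph_0$. With this oracle, no forbidden skeleton computes its determinant.

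Finally, fix $\Delta$ and $c$. For large $r$ we have $D\ge r\ge b(\Delta,c)$, and Theorem~\ref{thrm:LST} gives $S_\Delta(t)>r^{c\,b(\Delta,c)}$ for all $t\ge r^{1/c}$. Any circuit violating the theorem would then have a forbidden skeleton.
\end{proof}

\subsection{Powers of a Minor}

The following lemma is a version of the Wronskian argument used for Waring's problem for polynomials~\cite{NS79}.

\begin{lem}\label{lem:wronskian}
In characteristic zero, let $v_1,\dots,v_M$ be nonzero polynomials, no two of which are proportional. Let $C_1,\dots,C_M$ be polynomials of degree at most $\delta$. If $N>M(M+\delta)$ and $\sum_jC_jv_j^N=0$, then every $C_j$ is zero.
\end{lem}

\begin{proof}
Suppose otherwise. Restrict to a general line over the algebraic closure, so that the polynomials become univariate. Pass to a minimal linearly dependent set of nonzero terms, and rescale the $C_j$ so that these terms sum to zero. We still write $M\ge2$ for their number. Divide the $v_j$ by their greatest common divisor. Then $\mu=\max_j\deg v_j\ge1$.

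The Wronskians of any $M-1$ of the terms are nonzero and agree up to sign. Call one of them $W$. At each point $x$, some $v_j$ is nonzero. Omitting that term shows that $\ord_xW\ge(N-M)\sum_j\ord_xv_j$. Omitting a term with $\deg v_j=\mu$ gives an upper bound on $\deg W$. Together,
\[
(N-M)\sum_j\deg v_j\le\deg W\le N\sum_j\deg v_j-N\mu+M\delta.
\]
Hence $N\mu\le M^2\mu+M\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:explicit}]
Suppose that $\det_t(Y)$ has a constant-depth $P^N$-oracle circuit of size $s=\poly(r)$. Then $s=\poly(t)$ as well.

First let $\chr\F=0$. Replace the oracle gates with output zero by $0$, and write the outputs of the others as $p_1^N,\dots,p_q^N$. Replacing these gates by new variables $z_1,\dots,z_q$ gives an ordinary circuit for a polynomial $\Psi(Y,z)$. Write
\[
\Psi(Y,z)-\det Y=\sum_\alpha c_\alpha(Y)z^\alpha.
\]
This polynomial has degree at most $2^s$, and the sum has at most $2^{2s^2}$ terms. It vanishes at $z_i=p_i^N$. Group the products $p^\alpha=\prod_ip_i^{\alpha_i}$ into classes of proportional polynomials, so that $p^\alpha=\gamma_\alpha v_j$ with $\gamma_\alpha\in\F$ for $\alpha$ in class $j$. Let $C_j$ be the sum of $\gamma_\alpha^Nc_\alpha$ over this class. Then $\sum_jC_jv_j^N=0$. For large $r$, Lemma~\ref{lem:wronskian} applies with $N=2^{2^r}$, and every $C_j$ is zero. Therefore
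\[
\Psi\bigl(Y,p_1(0)^N,\dots,p_q(0)^N\bigr)-\det Y=\sum_jC_j(Y)\,v_j(0)^N=0.
\]
We have an ordinary constant-depth circuit of size at most $s$ for $\det_t$, contradicting Theorem~\ref{thrm:LST}.

Now let $\chr\F=p$, and work over $\overline\F$. By substitution, we obtain a constant-depth oracle circuit of polynomial size for $\IMM_{W,k}$, where $W=\lfloor\sqrt t\rfloor$ and $k=\lfloor\sqrt{\log W}\rfloor$. Every oracle gate outputs a $p$-th power. Such a power is congruent to its constant term modulo the squares of the variables. Replacing the oracle gates by their constant terms therefore gives an ordinary circuit whose output has the same multilinear part as $\IMM_{W,k}$.

Extract the homogeneous component of degree $k$ by interpolation. Then use inclusion--exclusion over the $2^k$ ways of setting some of the $k$ matrices to zero. This retains exactly the monomials with one variable from each matrix, and so it computes $\IMM_{W,k}$. The depth is still constant, and the size is $2^k\poly(W)=\poly(W)$. This again contradicts Theorem~\ref{thrm:LST}.
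\end{proof}

\section{Conclusions and Open Questions}

Over large fields of characteristic zero or greater than $d/r$, every nonzero degree-$d$ element of $\Idet$ computes the generators in depth four, at a cost linear in $d$. Both the linear dependence and the threshold on the characteristic are optimal. Two questions remain.

\begin{enumerate}
\item What is the largest determinant that can always be computed in depth three and size $\poly(n,m,d)$? We obtain order $\Theta(\sqrt r)$. We do not know whether order $\Theta(r)$ is possible, even when $f$ is the square of an $r\times r$ minor.
\item For polynomial-size circuits of constant depth, our bounds on the worst-case number of oracle gates are $\Omega(d)$ and $O(r^4d)$. Is any factor depending on $r$ necessary?
\end{enumerate}

\begin{thebibliography}{BKRRSS25}

\bibitem[AF22]{AF22} R.~Andrews and M.~A. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. In \emph{STOC 2022}, 389--402.

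\bibitem[BKRRSS25]{BKRRSS25} S.~Bhattacharjee, M.~Kumar, S.~S. Rai, V.~Ramanathan, R.~Saptharishi, and S.~Saraf. Closure under factorization from a result of Furstenberg. arXiv:2506.23214, 2025.

\bibitem[BMS13]{BMS13} M.~Beecken, J.~Mittmann, and N.~Saxena. Algebraic independence and blackbox identity testing. \emph{Information and Computation} 222 (2013), 2--19. Numbering as in arXiv:1102.2789.

\bibitem[B\"ur00]{Bur00} P.~B\"urgisser. \emph{Completeness and Reduction in Algebraic Complexity Theory}. Springer, 2000.

\bibitem[B\"ur04]{Bur04} P.~B\"urgisser. The complexity of factors of multivariate polynomials. \emph{Foundations of Computational Mathematics} 4 (2004), 369--396.

\bibitem[DG26]{DG26} A.~Dey and Z.~Guo. Debordering closure results in determinantal and Pfaffian ideals. In \emph{ITCS 2026}, LIPIcs 362, article 49. Numbering as in arXiv:2511.16492.

\bibitem[For24]{For24} M.~A. Forbes. Low-depth algebraic circuit lower bounds over any field. In \emph{CCC 2024}, LIPIcs 300, article 31.

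\bibitem[Gro20]{Gro20} J.~A. Grochow. Complexity in ideals of polynomials: questions on algebraic complexity of circuits and proofs. \emph{Bulletin of the EATCS} 131 (2020).

\bibitem[Kal87]{Kal87} E.~Kaltofen. Single-factor Hensel lifting and its application to the straight-line complexity of certain polynomials. In \emph{STOC 1987}, 443--452.

\bibitem[Kal89]{Kal89} E.~Kaltofen. Factorization of polynomials given by straight-line programs. In \emph{Randomness and Computation}, Advances in Computing Research 5 (1989), 375--412.

\bibitem[Koi05]{Koi05} P.~Koiran. The limit theory of generic polynomials. In \emph{Logic Colloquium '01}, Lecture Notes in Logic 20, 2005.

\bibitem[KS17]{KS17} M.~Kumar and S.~Saraf. Arithmetic circuits with locally low algebraic rank. \emph{Theory of Computing} 13 (2017). arXiv:1806.06097.

\bibitem[Lan02]{Lan02} S.~Lang. \emph{Algebra}, revised third edition. Springer, 2002.

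\bibitem[LST25]{LST25} N.~Limaye, S.~Srinivasan, and S.~Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. \emph{Journal of the ACM} 72(4) (2025), 1--35.

\bibitem[MV97]{MV97} M.~Mahajan and V.~Vinay. Determinant: combinatorics, algorithms, and complexity. \emph{Chicago Journal of Theoretical Computer Science} 1997, article 5.

\bibitem[NS79]{NS79} D.~J. Newman and M.~Slater. Waring's problem for the ring of polynomials. \emph{Journal of Number Theory} 11 (1979), 477--487.

\bibitem[Spi26]{Spi26} Y.~Spiizer. Partial homogenization and the structure of optimal algebraic algorithms. arXiv:2611.23622, 2026.

\bibitem[Str73]{Str73} V.~Strassen. Vermeidung von Divisionen. \emph{Journal f\"ur die reine und angewandte Mathematik} 264 (1973), 184--202.

\bibitem[Val79]{Val79} L.~G. Valiant. Completeness classes in algebra. In \emph{STOC 1979}, 249--261.

\end{thebibliography}

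\end{document}
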